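\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\vt{\vartheta}
\def\ld{\lambda}
\def\bs{\mathbf{s}}
\def\bn{\mathbf{n}}
\def\sa{\mathsf{a}}
\def\Div{\operatorname{div}}

\begin{document}

\title{A fixed point proof of the existence and uniqueness of the axially symmetric subsonic impinging jet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Du and Zhang proved that an axially symmetric subsonic jet, issuing from a semi-infinite nozzle and hitting an uneven wall, exists and is unique for every mass flux below a critical value. We give a short proof of their theorem which does not use the variational theory of free boundaries. The unknowns are the flow angle and the logarithm of the momentum, regarded as functions of the radius and the stream function. They solve a first order elliptic system with linear boundary conditions on a fixed domain. A maximum principle and an energy estimate for the angle allow us to apply the Leray--Schauder theorem, and the continuous and smooth fit conditions hold by construction. We also show that the jet always approaches the sonic state as the mass flux tends to its critical value.
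\end{abstract}

\section{Introduction}

A jet of gas that leaves a nozzle and spreads over a wall is a standard configuration of free streamline theory. Friedman \cite[Chapter 16]{FA} asked for an existence theory of such flows in the compressible and in the axially symmetric cases. Plane subsonic impinging jets were constructed by Cheng, Du and Wang \cite{CDW}. The axially symmetric problem was solved by Cheng, Du and Zhang \cite{CDZ}.

The proof in \cite{CDZ} follows the variational method of Alt, Caffarelli and Friedman \cite{AC,ACF1,ACF2}. One minimizes a discontinuous functional, proves Lipschitz and non-degeneracy estimates, and invokes the regularity theory of flat free boundaries. Non-oscillation and continuous dependence lemmas then produce a parameter for which the free boundary starts at the edge of the nozzle, and a further theorem shows that it starts tangentially. Later work on subsonic jets with vorticity \cite{LSTX,Li} keeps this scheme. The purpose of the present paper is to prove the main theorem of \cite{CDZ} without any of these steps.

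\subsection{Formulation of the physical problem}

Let $x$ be the distance from the axis $I$ and $y$ the coordinate along it. Let $u,v$ be the radial and axial velocities, $\rho$ the density, $p=\mathcal A\rho^\gamma$ the pressure ($\gamma>1$) and $c(\rho)=\sqrt{p'(\rho)}$ the sound speed. For a steady irrotational flow without swirl, the Euler system is equivalent to
\begin{equation}\label{euler}
(x\rho u)_x+(x\rho v)_y=0,\qquad u_y-v_x=0,\qquad \frac{q^2}2+\mathfrak h(\rho)=\mathcal B,
\end{equation}
where $q^2=u^2+v^2$, $\mathfrak h(\rho)=\frac{\mathcal A\gamma}{\gamma-1}\rho^{\gamma-1}$, and $\mathcal B$ is an unknown constant.

The nozzle $N:y=g(x)$ ends at $A=(b,1)$ and satisfies, with $0<a<b$,
\begin{equation}\label{nozzle}
g\in C^{2,\alpha}((a,b]),\quad g(b)=1,\quad g(a+)=+\infty,\quad g\text{ is decreasing near }a.
\end{equation}
The wall $N_0:y=g_0(x)$ satisfies, for some $\theta\in[0,\pi/2)$,
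\begin{equation}\label{wall}
g_0\in C^{2,\alpha}([0,\infty)),\quad g_0(0)=0,\quad g_0<g\text{ on }(a,b],\quad g_0'(+\infty)=\tan\theta.
\end{equation}
The smoothness of the two walls is understood to be uniform up to infinity, as the global gradient estimates of \cite{CDZ} also require. What we use is that $N$ and $N_0$ have bounded curvature.

\begin{defin}\label{def1}
{\bf (A subsonic solution to the free boundary problem, FBP.)} Given the atmospheric pressure $p_{atm}>0$ and the mass flux $M_0>0$, we call $(u,v,\rho,\Gamma)$ a subsonic solution if the following hold.

(1) $\Gamma$ is the graph of a function $k\in C^1([b,\infty))$ with $k>g_0$, which satisfies the continuous and smooth fit conditions
\begin{equation}\label{fit}
k(b)=1,\qquad k'(b)=g'(b),
\end{equation}
and $k'\to\tan\theta$, $k-g_0\to0$ as $x\to\infty$.

(2) In the domain $\Omega$ bounded by $I,N_0,N$ and $\Gamma$, the functions $u,v,\rho\in C^{1,\alpha}(\Omega)\cap C(\bar\Omega)$ solve \eqref{euler}. The velocity is tangent to $N_0$, $N$ and $\Gamma$, and the mass flux down the nozzle is $M_0$.

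(3) $\sup_{\bar\Omega}q/c(\rho)<1$, and $p=p_{atm}$ on $\Gamma$.
\end{defin}

\subsection{Main results}

Put $\rho_0=(p_{atm}/\mathcal A)^{1/\gamma}$. A uniform flow of pressure $p$ and mass flux $M_0$ in the cylinder $x<a$ has the Bernoulli constant
\[
E(p)=\frac{M_0^2}{2\pi^2a^4\rho^2}+\mathfrak h(\rho),\qquad \rho=(p/\mathcal A)^{1/\gamma}.
\]
The function $E$ increases on the half line of pressures for which this flow is subsonic. Define $p_1<p_2$ on that half line by $E(p_1)=\mathfrak h(\rho_0)$ and $E(p_2)=\frac{\gamma+1}2\mathfrak h(\rho_0)$. If the first equation has no root, $p_1$ denotes the end point of the half line.

\begin{thm}\label{main}
Assume \eqref{nozzle} and \eqref{wall}. For every $p_{atm}>0$ there is $M_{cr}\in(0,\infty)$ such that, for each $M_0\in(0,M_{cr})$, the FBP has exactly one subsonic solution. It has an incoming pressure $p_{in}\in(p_1,p_2)$, which is therefore unique, and the following properties.

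(1) With $\rho_{in}=(p_{in}/\mathcal A)^{1/\gamma}$ and $v_{in}=-M_0/(\pi a^2\rho_{in})$,
\[
(u,v,\rho)\to(0,v_{in},\rho_{in}),\qquad\nabla(u,v,\rho)\to0\qquad\text{as }y\to\infty,
\]
uniformly for $x$ in compact subsets of $(0,a)$. With $q_0^2=v_{in}^2+2\mathfrak h(\rho_{in})-2\mathfrak h(\rho_0)$,
\[
(u,v,\rho)\to(q_0\cos\theta,q_0\sin\theta,\rho_0)\qquad\text{uniformly as }x\to\infty.
\]

(2) $\Gamma$ is analytic for $x>b$, and $x(k(x)-g_0(x))\to M_0/(2\pi\rho_0q_0\cos\theta)$ as $x\to\infty$.

(3) $u>0$ in $\bar\Omega\setminus I$.

(4) $\sup_{\bar\Omega}(u^2+v^2-c^2(\rho))\to0$ as $M_0\uparrow M_{cr}$.
\end{thm}

\begin{xrem}
This contains the main theorem of \cite{CDZ}. There $g_0$ is also assumed to be convex for large $x$, and (4) is the first of two alternatives, one of which is shown to hold. Uniqueness is proved here in the whole class of Definition \ref{def1}. We do not assume $g_0'(0)=0$, so the wall may have a conical tip.
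\end{xrem}

There are three key points in the proof. First, the flow angle $\vt$ is known on the rigid walls, and the momentum is constant on $\Gamma$. With the stream function as a coordinate, this is a mixed problem for a first order system on a fixed domain. Its solutions are H\"older continuous up to the point where the boundary condition changes, and the continuity of $\vt$ there is exactly the smooth fit. No parameter has to be adjusted. Second, the streamlines must be kept away from the vertical. In the plane this is the maximum principle for $\vt$, which fails under axial symmetry. We replace it by a maximum principle for $\ell+Kx$, where $\sinh\ell=\tan\vt$ (Lemma \ref{max}). Third, the resulting H\"older estimate is uniform however thin the jet is, so it gives the downstream behavior as well.

Several ideas are borrowed. Constructing plane free streamline flows by a fixed point argument for the angle and the speed goes back to Leray \cite{Le}; see Berg \cite{Be} and Monakhov \cite{Mon} for subsonic flows. The coordinates are those of von Mises, whose use for boundary regularity is due to Kinderlehrer and Nirenberg \cite{KN}. Cheng and Gu \cite{CG} recently used them to prove uniqueness of plane incompressible jets, and a fixed point for the slope and the pressure appears in a perturbative problem in \cite{CYZ}. Lemma \ref{morrey} is Morrey's estimate for quasiconformal maps \cite[Section 12.1]{GT} with mixed boundary conditions. The subsonic cut-off is the one of Bers \cite{Bers} and Xie and Xin \cite{XX}. The uniqueness proof is the comparison method of Gilbarg and Serrin \cite{Gi,Se}, with the normalization and the vertical translations of \cite{CDZ}. No result of these papers is assumed, apart from the textbook facts in Section \ref{tools}.

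Section 2 sets up the problem and collects the elliptic tools. Section 3 solves the problem in a bounded channel. Section 4 passes to the whole domain and proves uniqueness. The critical mass flux is found in Section 5, and Section 6 completes the proof of Theorem \ref{main}.

\section{Mathematical setting on the FBP}

\subsection{Stream function setting}

Let $\rho_*$ and $c_*=c(\rho_*)$ be the density and speed of the sonic state with Bernoulli constant $\mathcal B$. In Sections 2--5 we take them as the units of density and speed. Bernoulli's law becomes
\[
\frac{q^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}=\frac{\gamma+1}{2(\gamma-1)}.
\]
The subsonic states are parametrized by the momentum $j=\rho q\in[0,1)$. Their density is $R(j)>1$, where $R$ is decreasing and analytic in $j^2$, and $d\log q/d\log j=(1-q^2/c^2)^{-1}$. The stream function is defined by $(\psi_y,-\psi_x)=x\rho(u,v)$. It equals $0$ on $I\cup N_0$ and $m=M_0/(2\pi\rho_*c_*)$ on $N\cup\Gamma$. The condition $p=p_{atm}$ says that $j$ is a constant $\ld$ on $\Gamma$ and that $\rho_*R(\ld)=\rho_0$. Thus the physical data enter only through
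\begin{equation}\label{units}
M_0=2\pi\sqrt{\mathcal A\gamma}\;m\,\big(\rho_0/R(\ld)\big)^{(\gamma+1)/2}.
\end{equation}

Fix $j_*\in(0,1)$. Choose a smooth function $\mu$ of $\tau=\log j\in\R$ which equals $(1-q^2/c^2)^{-1}$ for $j\le j_*$ and satisfies $1\le\mu\le\Lambda$, $|\mu'|\le\Lambda$ for some $\Lambda$. Continue $q(j)$ beyond $j_*$ by $d\log q/d\tau=\mu$, and put $\rho(j)=j/q(j)$. The map $P\mapsto P/\rho(|P|)$ is smooth. Its Jacobian matrix is symmetric, with eigenvalues $1/\rho$ and $\mu/\rho$.

\begin{defin}\label{jet}
A \emph{jet of flux $m>0$} is a triple $(\psi,k,\ld)$ with the following properties. The function $k\in C^1([b,\infty))$ satisfies \eqref{fit}, $k>g_0$ and $k-g_0\to0$. The field $\nabla\psi/x$ is bounded and continuous on $\bar\Omega$. With $j=|\nabla\psi|/x$,
\begin{equation}\label{eq}
\Div\frac{\nabla\psi}{x\rho(j)}=0\ \text{ in }\Omega,\quad\psi=0\ \text{ on }I\cup N_0,\quad\psi=m\ \text{ on }N\cup\Gamma,\quad j=\ld\ \text{ on }\Gamma.
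\end{equation}
\end{defin}

A subsonic solution to the FBP is a jet for every $j_*>\sup j$, and it satisfies \eqref{units}. Conversely, a jet with $\sup j<j_*$ and $k'\to\tan\theta$ is a subsonic solution with the mass flux \eqref{units}.

Write $\bn=\nabla\psi/|\nabla\psi|$, $\bs=(n_2,-n_1)$ and $\sa=\bs\otimes\bs+\mu\,\bn\otimes\bn$. Where $\nabla\psi=0$, take $\mu=1$ and any unit vector $\bn$. The equation in \eqref{eq} reads
\begin{equation}\label{L}
L\psi:=\sa:D^2\psi-\frac\mu x\psi_x=0.
\end{equation}
We regard $L$ as a linear operator. Note that $Ly=0$ and $L(x^2)\le0$, and that
\begin{equation}\label{exp}
Le^{K\zeta}\ge0\qquad\text{if }|\nabla\zeta|\ge1\text{ and }|L\zeta|\le K.
\end{equation}

\subsection{Elliptic tools}\label{tools}

Besides the maximum principle, Hopf's lemma and Morrey's Dirichlet growth theorem, we use four standard facts.

(E1) Let $G$ be the unit disc in the plane, or the part of it on one side of a $C^2$ curve of bounded curvature. Let $\phi\in C^2(G)\cap C(\bar G)$ be constant on the curve and solve $a_{il}\phi_{il}+b_i\phi_i=0$, with $b_i$ bounded and the eigenvalues of $(a_{il})$ in $[1,\Lambda]$. Then $\|\phi\|_{C^{1,\beta}(G\cap B_{1/2})}\le C\sup|\phi|$, where $\beta>0$ and $C$ depend only on these bounds. See \cite[Theorems 9.31 and 12.4]{GT}.

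(E2) Let $W(X,P)$ be smooth with $W_{PP}>0$. Lipschitz weak solutions of $\Div W_P(X,\nabla\phi)=0$ are smooth, with interior estimates depending on $W$ and the Lipschitz bound. A solution which is $C^1$ up to a flat piece of boundary, on which the normal component of $W_P$ vanishes, is smooth up to that piece. It is analytic there if $W$ is analytic. See \cite[Chapters 4 and 10]{LU} and \cite[Sections 6.7--6.8]{Mor}.

(E3) Given $\Lambda$ and a closed circular cone in $\R^n$ of half opening less than $\pi$, there is an axially symmetric function $\Theta$, positive and $C^2$ on the cone minus its vertex and homogeneous of some degree $\varepsilon>0$, such that $a_{il}\Theta_{il}\le0$ for all symmetric matrices with eigenvalues in $[1,\Lambda]$. See \cite{Mi}.

(E4) Let $\mathfrak B$ be a Banach space and $T:\mathfrak B\times[0,1]\to\mathfrak B$ a continuous compact map with $T(\cdot,0)$ constant. If the fixed points of the maps $T(\cdot,\sigma)$ form a bounded set, then $T(\cdot,1)$ has a fixed point. See \cite[Theorem 11.6]{GT}.

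\begin{lem}\label{comp}
Let $G$ be an open subset of $\{0<x<b\}\cup\{x\ge b,\ |y-g_0(x)|\le C\}$. Let $\psi_1,\psi_2\in C(\bar G)$ solve the equation in \eqref{eq} in $G$, with $|\nabla\psi_i|/x$ bounded. If $\psi_1\le\psi_2$ on $\p G$, then $\psi_1\le\psi_2$ in $G$.
\end{lem}

\begin{proof}
The difference $e=\psi_1-\psi_2$ solves $\Div(B\nabla e/x)=0$ with $B$ bounded and uniformly elliptic. For $\varepsilon>0$, extend $z=(e-\varepsilon)_+$ by zero outside $G$. Then $|\nabla z|\le Cx$ and $z\le Cx^2$, so $ze^{-\delta|X|}$ is an admissible test function, where $X=(x,y)$ and $0<\delta<1$. With $d\nu=x^{-1}e^{-\delta|X|}dX$ we get $\int|\nabla z|^2d\nu\le C\delta^2\int z^2d\nu$. Poincar\'e's inequality, on horizontal segments in $x<b$ and on vertical ones in $x\ge b$, gives $\int z^2d\nu\le C\int|\nabla z|^2d\nu$ with $C$ independent of $\delta$. For small $\delta$ it follows that $z=0$.
\end{proof}

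In the next lemma and in Section 3, the weight $x$ is replaced by $x^\sigma$ with $0\le\sigma\le1$. Thus $j=|\nabla\psi|/x^\sigma$ and $\rho(u,v)=(\psi_y,-\psi_x)/x^\sigma$.

\begin{lem}\label{reg}
Let $\psi$ solve $\Div(\nabla\psi/(x^\sigma\rho(j)))=0$ below a $C^1$ graph $\Gamma$ in $x>0$, and be $C^1$ up to $\Gamma$. Suppose that $\psi=m$, $\psi_y>0$ and $j=\ld$ on $\Gamma$. Then, away from the end points of $\Gamma$, the curve is smooth and $\psi$ is smooth up to it. If $\ld<j_*$, the curve is analytic.
\end{lem}

\begin{proof}
Near $\Gamma$ solve for $y=h(x,\psi)$, so that $j=\sqrt{1+h_x^2}/(x^\sigma h_\psi)$. Put $W=x^\sigma h_\psi\Phi(j)$, where $\Phi'=q$ and $\Phi(\ld)=\ld q(\ld)$. Since $q,q'>0$, the Hessian of $W$ in $(h_x,h_\psi)$ is positive definite. We have $W_{h_x}=v$ and $W_{h_\psi}=x^\sigma(\Phi-jq)$, and the latter vanishes on $\psi=m$. As $d(\Phi-jq)=-j\,dq$, returning to the variables $(x,y)$ gives
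\[
\p_xW_{h_x}+\p_\psi W_{h_\psi}=\frac{uv_x+vv_y}u-\frac{qq_y}u=v_x-u_y=0.
\]
Now apply (E2) to $h$.
\end{proof}

\begin{lem}\label{morrey}
Let $D=\{x_-<x<x_+,\ f_0(x)<y<k(x)\}$, where $x_+-x_-\ge1$ and $f_0<k$ are Lipschitz on $[x_-,x_+]$. Put $d=k-f_0$. Let $\p D$ be the union of two closed arcs $\Sigma$ and $\Gamma$, and let $\xi,\zeta\in H^1(D)$ vanish on $\Sigma$ and on $\Gamma$ respectively. Suppose that $x_1\in[x_-,x_+]$, $K\ge1$, and that in $D\cap\{|x-x_1|<\delta\}$ we have $|f_0'|+|k'|+d\le K$ and
\begin{equation}\label{qc}
|\nabla\xi|^2+|\nabla\zeta|^2\le K\det(\nabla\xi,\nabla\zeta)+K,\qquad\int(|\nabla\xi|^2+|\nabla\zeta|^2)\le K.
\end{equation}
Then the $C^\beta$ seminorms of $\xi$ and $\zeta$ on $\bar D\cap\{|x-x_1|\le c\,d(x_1)\}$ are at most $C$. The positive constants $\beta,c,C$ depend only on $K$ and $\delta$.
\end{lem}

\begin{proof}
Fix a center $X\in\bar D$ with $|x-x_1|\le\delta/2$. For $r\le\delta/2$ put $\mathcal E(r)=\int_{D\cap B_r}(|\nabla\xi|^2+|\nabla\zeta|^2)$. We claim that
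\begin{equation}\label{iso}
\int_{D\cap B_r}\det(\nabla\xi,\nabla\zeta)\le\pi r\,\mathcal E'(r)\qquad\text{for a.e. }r.
\end{equation}
By density, applied to \eqref{iso} integrated in $r$, we may assume that $\xi,\zeta$ are smooth and vanish near $\Sigma$ and $\Gamma$. Then $\xi\,d\zeta$ has compact support in $D$, and the left side equals $\int_{D\cap\p B_r}\xi\,d\zeta$.

On each component of $D\cap\p B_r$ we have $|\int\xi\,d\zeta|\le\int|d\xi|\int|d\zeta|$. Indeed, if the component is the whole circle, subtract one value of $\xi$. If $\xi$ vanishes at an end point, the inequality is clear. Otherwise $\zeta$ vanishes at both end points, and we integrate by parts. Summing and using Schwarz's inequality gives \eqref{iso}.

Hence $\mathcal E\le\pi K(r\mathcal E'+r^2)$. With $2\beta=1/(\pi K)$ this says $(r^{-2\beta}\mathcal E)'\ge-r^{1-2\beta}$, so $\mathcal E(r)\le Cr^{2\beta}$. For small $c$, the set $\bar D\cap\{|x-x_1|\le c\,d(x_1)\}$ is uniformly bi-Lipschitz equivalent to a square of side $d(x_1)$. The Dirichlet growth theorem concludes the proof.
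\end{proof}

\section{The free boundary in a bounded channel}

\subsection{The equations for the flow angle}

A \emph{channel} consists of numbers $0<x_-<a$ and $x_+>b+2$, and walls $f_0\in C^2([x_-,x_+])$ and $f_1\in C^2([x_-,b])$, with $f_0<f_1$ on $[x_-,b]$ and $f_0'(x_-)=f_1'(x_-)$.

\begin{defin}
A \emph{channel flow} of flux $m$ and exponent $\sigma$ consists of a function $k\in C^1([x_-,x_+])$, with $k>f_0$ and $k=f_1$ on $[x_-,b]$, and a function $\psi\in C^1(\bar D)$, where $D=\{x_-<x<x_+,\ f_0<y<k\}$. We require the following.

(1) $\psi=0$ on $y=f_0$, $\psi=m$ on $y=k$, and $\psi_y>0$ on $\bar D$. Thus $\nabla\psi=x^\sigma e^\tau\bn$, with $\bs=(\cos\vt,\sin\vt)$, $\bn=(-\sin\vt,\cos\vt)$ and $|\vt|<\pi/2$.

(2) $\vt,\tau\in H^1(D)$, and, with subscripts denoting derivatives along $\bs$ and $\bn$,
\begin{equation}\label{sys}
\mu(\tau)\tau_n=\vt_s,\qquad\tau_s+\vt_n+\frac\sigma x\cos\vt=0.
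\end{equation}

(3) $\tau$ equals a constant $\log\ld$ on $\Gamma=\{(x,k(x)):b\le x\le x_+\}$, and $\tan\vt=f_0'(x_\pm)$ on the ends $x=x_\pm$.
\end{defin}

Since $\Div\bn=-\vt_s$ and $\Div\bs=\vt_n$, the equations \eqref{sys} say that $\Div(q\bn)=0$ and $\Div(x^\sigma j\bs)=0$. The first one is the equation of Lemma \ref{reg}. So $\psi$ is smooth in $D$ and up to the interior of $\Gamma$. With $d=k-f_0$, the flux through a vertical segment is
\begin{equation}\label{flux}
m=x^\sigma\int_{f_0(x)}^{f_0(x)+d(x)}e^\tau\cos\vt\,dy.
\end{equation}

Let $\Sigma$ be the closure of $\p D\setminus\Gamma$. On $\Sigma$ the slope $\tan\vt$ equals the known Lipschitz function
\[
w=f_0'(x)+(y-f_0(x))\,\omega(x),
\]
where $\omega=(f_1'-f_0')/(f_1-f_0)$ for $x\le b$ and $\omega(x)=\omega(b)(b+1-x)_+$ for $x\ge b$.

Define $\ell$ by $\sinh\ell=\tan\vt$. Then $\nabla\vt=\cos\vt\,\nabla\ell$, and \eqref{sys} becomes
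\begin{equation}\label{V}
(\tau_y,-\tau_x)=\cos\vt\,V,\qquad V=\frac{\ell_s}\mu\,\bs+\Big(\ell_n+\frac\sigma x\Big)\bn=\frac\sa\mu\nabla\ell+\frac\sigma x\,\bn.
\end{equation}
The eigenvalues of $\sa/\mu$ lie in $[1/\Lambda,1]$. As $\tau$ is constant on $\Gamma$, we obtain
\begin{equation}\label{weak}
\int_D\cos\vt\,V\cdot\nabla\chi=0\quad\text{for all }\chi\in H^1(D)\text{ vanishing on }\Sigma,
\end{equation}
and $\ell_n=-\sigma/x$ in the interior of $\Gamma$.

\subsection{Fundamental estimates of the flow angle}

\begin{lem}\label{max}
There are constants $\ell_*$ and $K_0$, depending only on $\Lambda$, with the following property. Let $x_-\le x'<x''\le x_+$ and $D'=\bar D\cap\{x'\le x\le x''\}$. Let $\Sigma'$ consist of $\Sigma\cap D'$ and the two vertical sides of $D'$. Then
\[
\max_{D'}|\ell|\le\max\{\ell_*,\max_{\Sigma'}|\ell|\}+K_0\,\frac{x''-x'}{x'}.
\]
\end{lem}

\begin{proof}
The equation $\Div(\cos\vt\,V)=0$ gives $\Div V=\sin\vt\;V\cdot\nabla\ell$. By \eqref{V},
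\[
|\nabla(\sa/\mu)|+|\nabla\bn|\le C(|\nabla\vt|+|\nabla\tau|)\le C\cos\vt\,(|\nabla\ell|+1/x).
\]
Expanding $\Div V$, we find
\[
\Big|\frac\sa\mu:D^2\ell-\sin\vt\;\frac\sa\mu\nabla\ell\cdot\nabla\ell\Big|\le C\Big(\cos\vt\,|\nabla\ell|^2+\frac{|\nabla\ell|}x+\frac1{x^2}\Big).
\]
Choose $\ell_*$ so that $|\ell|\ge\ell_*$ implies $|\sin\vt|\ge\frac12$ and $C\cos\vt\le\frac1{8\Lambda}$. Then
\begin{equation}\label{key}
(\operatorname{sign}\ell)\,\frac\sa\mu:D^2\ell\ge\frac{|\nabla\ell|^2}{4\Lambda}-\frac{C_1}{x^2}\qquad\text{where }|\ell|\ge\ell_*.
\end{equation}
Take $K_0>2$ with $K_0^2>4\Lambda C_1$, and put $K=K_0/x'$. At an interior critical point of $\ell+Kx$ in $D'$ we have $|\nabla\ell|=K$, so the right side of \eqref{key} is positive. In the interior of $\Gamma$, where $\bn$ is the outer normal,
\[
(\ell+Kx)_n=-\sigma/x-K\sin\vt.
\]
This is negative if $\ell\ge\ell_*$ and positive if $\ell\le-\ell_*$. Hence, outside $\Sigma'$, the function $\ell+Kx$ has no maximum where $\ell\ge\ell_*$ and no minimum where $\ell\le-\ell_*$. The estimate follows.
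\end{proof}

\begin{lem}\label{energy}
For every Lipschitz function $\eta=\eta(x)$,
\[
\int_D\eta^2|\nabla\ell|^2\le C\int_D(\eta^2+\eta'^2).
\]
Here $C$ depends only on $\Lambda$ and on bounds for $1/x$, $|w|$ and $|\nabla w|$ on $D\cap\operatorname{supp}\eta$.
\end{lem}

\begin{proof}
Take $\chi=\eta^2(\tan\vt-w)$ in \eqref{weak}. Since $\cos\vt\,\nabla\tan\vt=\nabla\ell$ and $\cos\vt\,|\tan\vt-w|\le C$, we get $\int\eta^2V\cdot\nabla\ell\le C\int|V||\eta|(|\eta|+|\eta'|)$. Now use $V\cdot\nabla\ell\ge|\nabla\ell|^2/\Lambda-|\nabla\ell|/x$, $|V|\le|\nabla\ell|+1/x$ and Young's inequality.
\end{proof}

\begin{lem}\label{holder}
Suppose that $|\ell|+d+1/x+|w|+|\nabla w|\le K$ in $D\cap\{|x-x_1|<\delta\}$. Then $\vt$ and $\tau$ have $C^\beta$ seminorms at most $C$ on $\bar D\cap\{|x-x_1|\le c\,d(x_1)\}$, where $\beta,c,C$ depend only on $\Lambda,K,\delta$. If $x_1\ge b$, then
\begin{equation}\label{thin}
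|\tau-\log\ld|+|\vt-\arctan w|\le C\,d(x_1)^\beta\qquad\text{on }\bar D\cap\{x=x_1\}.
\end{equation}
\end{lem}

\begin{proof}
Put $\xi=\vt-\arctan w$ and $\zeta=\tau-\log\ld$. By \eqref{V}, $|\nabla\zeta|\le|\nabla\xi|+C$ and
\[
\det(\nabla\xi,\nabla\zeta)=\nabla\xi\cdot\Big(\frac\sa\mu\nabla\vt+\frac\sigma x\cos\vt\,\bn\Big)\ge\frac{|\nabla\xi|^2}{2\Lambda}-C.
\]
Together with Lemma \ref{energy}, this gives \eqref{qc} for $|x-x_1|<\delta/2$. The slopes $f_0'$ and $k'$ are boundary values of $\sinh\ell$, so Lemma \ref{morrey} applies. For \eqref{thin}, note that $\xi$ vanishes at the bottom of the segment and $\zeta$ at its top.
\end{proof}

\subsection{Existence and the fit conditions}

\begin{prop}\label{channel}
For every channel and every $m>0$ there is a channel flow with $\sigma=1$.
\end{prop}

\begin{proof}
We deform the exponent and the walls together. For $0\le\sigma\le1$ put $f_0^\sigma=\sigma f_0$ and $f_1^\sigma=\sigma f_1+1-\sigma$. Let $Q=(x_-,x_+)\times(0,m)$, with coordinates $(x,\psi)$. Let $S=[b,x_+]\times\{m\}$, and let $S'$ be the closure of $\p Q\setminus S$.

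{\bf Step 1. The map.} Given $(\ell,\tau)\in C(\bar Q)^2$, put $\vt=\arctan\sinh\ell$, $\mu=\mu(\tau)$ and
\[
\p_s=\cos\vt\,\p_x,\qquad\p_n=x^\sigma e^\tau\p_\psi-\sin\vt\,\p_x.
\]
We define $T(\ell,\tau,\sigma)=(\tilde\ell,\tilde\tau)\in H^1(Q)^2$ by the linear system
\begin{equation}\label{lin}
\mu\,\p_n\tilde\tau=\cos\vt\,\p_s\tilde\ell,\qquad\p_s\tilde\tau=-\cos\vt\,(\p_n\tilde\ell+\sigma/x)
\end{equation}
and the following conditions. On $S'$, the function $\sinh\tilde\ell$ equals $\sigma f_1'$ on the top side and $\sigma f_0'$ on the other three sides. On $S$, the function $\tilde\tau$ is a constant, which is fixed by
\begin{equation}\label{gap}
\int_0^mb^{-\sigma}e^{-\tilde\tau}\cosh\tilde\ell\,\Big|_{x=b}\,d\psi=f_1^\sigma(b)-f_0^\sigma(b).
\end{equation}
The boundary values of $\tilde\ell$ extend to a Lipschitz function $\ell^0$ on $\bar Q$, because $f_0'(x_-)=f_1'(x_-)$.

The frame $(\p_s,\p_n)$ has determinant $x^\sigma e^\tau\cos\vt>0$. So \eqref{lin} is equivalent to $(\tilde\tau_\psi,-\tilde\tau_x)=B\nabla\tilde\ell+F$, where $B$ and $F$ are defined by
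\[
\nabla\chi\cdot(B\nabla\tilde\ell+F)=x^{-\sigma}e^{-\tau}\big(\mu^{-1}\p_s\chi\,\p_s\tilde\ell+\p_n\chi\,(\p_n\tilde\ell+\sigma/x)\big).
\]
Both are continuous, and $B$ is positive definite. By the Lax--Milgram theorem there is a unique $\tilde\ell$ with the given values on $S'$ such that this expression has integral zero for all $\chi\in H^1(Q)$ vanishing on $S'$. The field $B\nabla\tilde\ell+F$ is divergence free and has zero normal component on $S$. It therefore determines $\tilde\tau$ up to an additive constant, and $\tilde\tau$ is constant on $S$.

The functions $\tilde\ell-\ell^0$ and $\tilde\tau-\tilde\tau|_S$ satisfy \eqref{qc} in $Q$. By Lemma \ref{morrey} they are H\"older continuous, and \eqref{gap} determines $\tilde\tau|_S$. All bounds are uniform when $(\ell,\tau)$ stays bounded. Hence $T$ is compact, and it is continuous because the linear problem has only one solution. Finally, $T(\cdot,0)\equiv(0,\log m)$.

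{\bf Step 2. Fixed points are channel flows.} Let $(\ell,\tau)$ be a fixed point of $T(\cdot,\sigma)$. The second equation in \eqref{lin} reads $\tau_x+\sigma/x-\tanh\ell\;\ell_x=-x^\sigma e^\tau\ell_\psi$, that is,
\[
\p_x(x^{-\sigma}e^{-\tau}\cosh\ell)=\p_\psi\sinh\ell.
\]
So there is $h\in C^1(\bar Q)$ with
\[
h_x=\sinh\ell,\qquad h_\psi=x^{-\sigma}e^{-\tau}\cosh\ell>0,\qquad h(b,0)=f_0^\sigma(b).
\]
The boundary conditions and \eqref{gap} give $h(x,0)=f_0^\sigma(x)$ for all $x$, and $h(x,m)=f_1^\sigma(x)$ for $x\le b$. Put $k=h(\cdot,m)$. \emph{This function is $C^1$ across $x=b$, which is the continuous and smooth fit.} The map $(x,\psi)\mapsto(x,h)$ is a $C^1$ diffeomorphism of $\bar Q$ onto $\bar D$. It carries $\p_s,\p_n$ to $\bs,\bn$, and \eqref{lin} to \eqref{sys}. Its inverse defines a channel flow with walls $f_0^\sigma,f_1^\sigma$ and exponent $\sigma$.

{\bf Step 3. Fixed points are bounded.} Here constants may depend on the channel and on $m$, but not on $\sigma$. Lemma \ref{max} on $[x_-,x_+]$ gives $|\ell|\le C$, and so $d\le C$. Thus Lemma \ref{holder} applies at every $x_1$. It gives $|\tau-\log\ld|\le C$ for $x\ge b$. The same bound follows for $x\le b$, because $d$ is bounded below there. Then \eqref{flux} at $x=b$ gives $|\log\ld|\le C$. Now (E4) provides a fixed point with $\sigma=1$.
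\end{proof}

\section{The existence of the subsonic impinging jet}

From now on $\sigma=1$. The constants $c,C,\beta$ depend only on $N$, $N_0$ and $\Lambda$, and not on $m$.

\subsection{Passage to the whole domain}

For large integers $i$, choose $a_i\downarrow a$ with $g(a_i)>i$. Choose a channel with $x_-=1/i$ and $x_+=i$ such that
\begin{gather*}
f_0\ge g_0,\qquad f_0=g_0\text{ on }[2/i,i],\qquad f_0(1/i)\ge i,\\
f_1=g\text{ on }[a_i,b],\qquad f_1>i\text{ on }[1/i,a_i].
\end{gather*}
Thus the axis is replaced by a steep part of the lower wall, and the inlet lies above the height $i$. Consider the flow of flux $m$ given by Proposition \ref{channel}. Fix $a<r_1<r_2<r_3<b$.

\begin{lem}\label{unif}
For large $i$, the hypothesis of Lemma \ref{holder} holds at every $x_1\in[r_3,i-4]$, with $K,\delta$ independent of $i$ and $m$. Moreover,
\begin{equation}\label{size}
cm\le\ld\le Cm,\qquad c\le x\,d(x)\le C\quad\text{for }b\le x\le i-4.
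\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1. $\ld\ge cm$.} Let $\Pi(x)=1+g'(b)(x-b)-C(x-b)^2$, with $C$ so large that $\Pi\le g$ on $[r_1,b]$ and $\Pi<g_0$ at $r_1$ and at $b+1$. Let $t=\max_{[b,b+1]}(\Pi-k)\ge0$ be attained at $x_*$. The set
\[
G=\{r_1<x<b+1,\ g_0<y<\Pi-t\}
\]
lies in $D$, and its top touches $\Gamma$ at $X_*=(x_*,k(x_*))$. Put $\zeta=\Pi(x)-t-y$ and $H=\max_{[r_1,b+1]}(\Pi-g_0)$. By \eqref{exp} and the maximum principle, for a fixed large $K$,
\[
m-\psi\ge m\,\frac{e^{K\zeta}-1}{e^{KH}-1}\quad\text{in }G.
\]
Both sides vanish at $X_*$. Hence $x_*\ld\ge\psi_y(X_*)\ge cm$.

{\bf Step 2. The thickness is bounded far away.} Let $b+3\le x_1\le i-2$, and suppose that $d(x_1)>C_0:=1+2\sup|g_0'|$. Lower a unit disc along the line $x=x_1$ until it touches $\Gamma$ at a point $X_*$, and call its center $Z$. Then $B_2(Z)$ does not meet $N_0$. By \eqref{exp} with $\zeta=-|X-Z|$,
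\[
m-\psi\le m\,\frac{e^{-K}-e^{-K|X-Z|}}{e^{-K}-e^{-2K}}\quad\text{in }D\cap B_2(Z),
\]
with equality at $X_*$. Therefore $(x_1-1)\ld\le Cm$, and Step 1 bounds $x_1$. So there is a constant $X_0\ge b+3$ such that $d\le C_0$ on $[X_0,i-2]$.

{\bf Step 3. The slope is bounded.} Consider the interval $(r_1,r_2)$ and the unit intervals contained in $[X_0,i-2]$. Over each of them $d$, $w$ and $\nabla w$ are bounded. By Lemma \ref{energy}, each contains an $x$ for which $\int\ell_y^2(x,y)\,dy\le C$. Since $\sinh\ell=g_0'$ at the bottom, $|\ell|\le C$ on this vertical segment. Apply Lemma \ref{max} between consecutive segments of this kind. It gives $|\ell|\le C$ for $r_2\le x\le i-3$. In particular $|k'|\le C$, so $d\le C$ on $[r_2,X_0]$ as well. This proves the first assertion.

By \eqref{thin} and \eqref{flux}, $cm\le\ld\,x\,d(x)\le Cm$ for $b\le x\le i-4$. Taking $x=b$, where $d=1-g_0(b)$, we obtain \eqref{size}.
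\end{proof}

\begin{thm}\label{exist}
For every $m>0$ there is a jet of flux $m$ with the following properties.

(1) $cm\le\ld\le\sup_\Omega j\le Cm$.

(2) For $x\ge b$ we have $|\ell|\le C$, $c\le x(k-g_0)\le C$ and
\begin{equation}\label{down}
|\log(j/\ld)|+|\vt-\arctan g_0'(x)|\le Cx^{-\beta}.
\end{equation}

(3) On each set $\bar\Omega\cap\{x\le X_1\}$, the field $\nabla\psi/x$ has a modulus of continuity which is uniform for $m$ in compact subsets of $(0,\infty)$.

(4) $\psi_y>0$ in $\bar\Omega\setminus I$.
\end{thm}

\begin{proof}
{\bf Step 1. The limit.} Let $y_0=\min_{[0,a]}g_0$. In the $i$-th channel,
\[
0\le\psi\le\frac{m x^2}{a^2}+m\,\frac{y-y_0}{i-y_0}\qquad\text{for }x\le a.
\]
Indeed, the right side is a nonnegative supersolution of $L$. It is at least $m$ on the inlet, on the upper wall and on $x=a$.

The flows have locally uniform $C^{1,\beta}$ bounds up to the boundary, by Lemmas \ref{holder} and \ref{unif} in $x\ge r_3$, and by (E1) in $0<x<b$. The same lemmas bound $k$ locally in $C^{1,\beta}$. A subsequence therefore converges as $i\to\infty$ to a solution $(\psi,k,\ld)$ of \eqref{eq} and \eqref{fit}, with $\psi_y\ge0$ and
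\begin{equation}\label{axis}
0\le\psi\le m\min\{1,x^2/a^2\}.
\end{equation}
Assertion (2) follows from \eqref{thin} and \eqref{size}. Lemmas \ref{holder} and \ref{unif} also give (1), (3) and (4) in the region $x\ge r_3$.

Around a point $(x,y)\in\bar\Omega$ with $0<x\le r_3$, apply (E1) in the disc of radius $cx$, rescaled to unit size. By \eqref{axis} we get $j\le Cm$, and we get (3) away from the axis.

{\bf Step 2. The axis.} Regard the velocity as a field in $\R^3$. It is bounded, so it is irrotational and conserves mass across the axis in the weak sense. Its potential $\varphi$ is thus a Lipschitz weak solution of $\Div(\rho\nabla\varphi)=0$. The map $\nabla\varphi\mapsto\rho\nabla\varphi$ has a symmetric Jacobian matrix with eigenvalues $\rho$ and $\rho/\mu$. So (E2) gives (3) near the axis, except at the origin.

{\bf Step 3. The origin.} Put $\mathcal M=\sa:D^2+\frac{3\mu}x\p_x$. Since $\sa=\mu\,\mathrm{Id}-(\mu-1)\bs\otimes\bs$, for $H>0$ we have
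\[
L(x^2H)=x^2\mathcal MH-(\mu-1)(4xs_1H_s+2s_1^2H)\le x^2\Big(\mathcal MH+2\Lambda\frac{H_s^2}H\Big).
\]
Identify functions of $(x,y)$ with axially symmetric functions on $\R^4\times\R$. Then $\mathcal M$ is an operator $a_{il}\p_{il}$ on $\R^5$ with eigenvalues in $[1,\Lambda]$. Take $\Theta$ from (E3) for the cone $y\ge-x\sup|g_0'|$, and put $H=\Theta^{1/\kappa}$ with $\kappa=2\Lambda+1$. The inequality $\mathcal M\Theta\le0$ means $\mathcal MH+2\Lambda\,\sa\nabla H\cdot\nabla H/H\le0$. Hence $L(x^2H)\le0$.

By \eqref{axis} and the maximum principle, $\psi\le Cm\,x^2H$ in $\Omega\cap\{|X|<a/2\}$. Applying (E1) as in Step 1 gives $j\le Cm|X|^{\varepsilon/\kappa}$ near the origin. This completes (3), and $(\psi,k,\ld)$ is a jet.

{\bf Step 4. Positivity.} The function $\psi_y\ge0$ solves the linear elliptic equation obtained by differentiating \eqref{eq} in $y$, and it is positive for $x\ge r_3$. So it is positive in $\Omega$. On $N_0\setminus I$ and on $N\setminus\{A\}$, Hopf's lemma for \eqref{L} shows that the normal derivative of $\psi$ does not vanish. These curves are graphs of finite slope, so $\psi_y>0$ on them.
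\end{proof}

\begin{lem}\label{up}
Let $m_i\to m>0$ and $y_i\to\infty$, and let $\psi_i$ be jets of flux $m_i$ given by Theorem \ref{exist}. Then $\psi_i(x,y+y_i)\to mx^2/a^2$ in $C^2_{loc}((0,a)\times\R)$. Moreover, $j_i\to2m/a^2$ uniformly on the cross-section $y=y_i$ of the nozzle.
\end{lem}

\begin{proof}
By (E2) and Theorem \ref{exist}(1), the translates are precompact in $C^2_{loc}$. Any limit solves the equation in \eqref{eq} in the strip $0<x<a$, has bounded momentum, and equals $0$ on $x=0$ and $m$ on $x=a$. By Lemma \ref{comp} it coincides with the solution $mx^2/a^2$. The last assertion follows from Theorem \ref{exist}(3).
\end{proof}

\subsection{Uniqueness of the jet}

\begin{thm}\label{uniq}
Let $(\psi_i,k_i,\ld_i)$, $i=1,2$, be any two jets for the same cut-off, with fluxes $m_1\le m_2$. Then $\ld_1\le\ld_2$. If $m_1=m_2$, the jets coincide.
\end{thm}

\begin{proof}
Lemma \ref{comp} and the strong maximum principle give $0<\psi_i<m_i$ in the flow region $\Omega_i$. The function $k_1-k_2$ vanishes at $b$ and at infinity, so it attains its maximum $t\ge0$ at some $x_*$. If $t=0$, take $x_*=b$. In both cases $k_1'(x_*)=k_2'(x_*)$, by \eqref{fit} when $t=0$. On $G=\Omega_1\cap\{y>g_0(x)+t\}$ consider
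\[
e(x,y)=\big(m_2-\psi_2(x,y-t)\big)-\big(m_1-\psi_1(x,y)\big).
\]
On $N\cup\Gamma_1$ the second bracket vanishes. On the rest of $\p G$ the first bracket equals $m_2\ge m_1$. So $e\ge0$ in $G$ by Lemma \ref{comp}. At $X_*=(x_*,k_1(x_*))$ we have $e=0$ and
\[
\nabla e(X_*)=x_*(\ld_1-\ld_2)\,\bn,
\]
where $\bn$ is the common upward normal. Hence $\ld_1\le\ld_2$.

Let $m_1=m_2$. By symmetry $\ld_1=\ld_2$. This number is positive, as we see by comparing with the jet of Theorem \ref{exist}. Suppose that $t>0$. Then $x_*>b$, and both jets are smooth up to their free boundaries by Lemma \ref{reg}. The function $e$ solves a linear elliptic equation, and $\nabla e(X_*)=0$. By Hopf's lemma and the strong maximum principle, $e$ vanishes on the vertical segment of $G$ below $X_*$. At the lower end of this segment we get $\psi_1=0$ at a point of $\Omega_1$, which is impossible. Thus $t=0$, and $k_1=k_2$ by symmetry. Lemma \ref{comp} now gives $\psi_1=\psi_2$.
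\end{proof}

\section{The existence of the critical mass flux}

For a given cut-off, let $\ld(m)$ and $J(m)=\sup j$ belong to the unique jet of flux $m$.

\begin{lem}\label{cont}
The functions $\ld(m)$ and $J(m)$ are continuous on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $m_i\to m$. By Theorem \ref{exist}(1)--(3), every subsequence of the corresponding jets has a further subsequence converging to a jet of flux $m$. The free boundaries converge in $C^1_{loc}$, and the fields $\nabla\psi_i/x$ converge locally uniformly. By Theorem \ref{uniq} the whole sequence converges. Thus $\ld(m_i)\to\ld(m)$ and $\liminf J(m_i)\ge J(m)$.

Take points $X_i$ with $j_i(X_i)\ge J(m_i)-1/i$. Along a subsequence they converge, or go to infinity downstream, or go to infinity in the nozzle. By local convergence, \eqref{down} and Lemma \ref{up} respectively, $j_i(X_i)$ tends to a value of $j$, to $\ld(m)$, or to $2m/a^2$. Each of these numbers is at most $J(m)$; for the last one, apply Lemma \ref{up} with $m_i=m$. Hence $\limsup J(m_i)\le J(m)$.
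\end{proof}

Let $\mathcal S$ be the set of $m>0$ such that $J(m)<j_*$ for some cut-off. A jet on which its cut-off is inactive is also a jet for every cut-off with $j_*\ge\sup j$. So, by Theorem \ref{uniq}, each $m\in\mathcal S$ has exactly one such jet, and we write $\ld(m)$ and $J(m)$ for its quantities. Let $M(m)$ be the right side of \eqref{units} with $\ld=\ld(m)$.

\begin{prop}\label{crit}
There is $m_{cr}\in(0,\infty)$ such that $(0,m_{cr})\subset\mathcal S$ and $J(m)\to1$ as $m\uparrow m_{cr}$. The function $M$ is strictly increasing on $\mathcal S$, and it maps $(0,m_{cr})$ onto a bounded interval $(0,M_{cr})$.
\end{prop}

\begin{proof}
The set $\mathcal S$ is open by Lemma \ref{cont}. It contains all small $m$, because $J(m)\le Cm$ for a fixed cut-off. It is bounded, because $m=\int\psi_y(b,y)\,dy\le b(1-g_0(b))$ when $j<1$. Let $(0,m_{cr})$ be its first component.

Suppose that $J(m_i)\le j_1<1$ along a sequence $m_i\uparrow m_{cr}$. Fix a cut-off with $j_*>j_1$. Lemma \ref{cont} gives $J(m_{cr})\le j_1$, so $m_{cr}\in\mathcal S$. This contradiction shows that $J(m)\to1$.

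Any two elements of $\mathcal S$ admit a common cut-off. So $\ld(m)$ is nondecreasing on $\mathcal S$ by Theorem \ref{uniq}. Since $R$ is decreasing, $M$ is strictly increasing. It is continuous by Lemma \ref{cont}, and $0<M(m)\le Cm$ because $R>1$, with $C$ depending on $\mathcal A,\gamma,\rho_0$. The last assertion follows.
\end{proof}

\section{The proof of the main results}

{\bf Proof of Theorem \ref{main}.} Let $0<M_0<M_{cr}$. By Proposition \ref{crit} there is exactly one $m\in\mathcal S$ with $M(m)=M_0$, and $m<m_{cr}$. Take its jet, and return to physical units with $\rho_*=\rho_0/R(\ld(m))$. By \eqref{down}, $k'\to\tan\theta$, so this jet is a subsonic solution to the FBP. Conversely, the normalized flux of any subsonic solution lies in $\mathcal S$ and satisfies \eqref{units}. It therefore equals $m$, and the two solutions coincide by Theorem \ref{uniq}.

Lemma \ref{up}, with $m_i=m$, gives the upstream limits in (1). The limit state is subsonic and has momentum $M_0/(\pi a^2)$, so its pressure satisfies $E(p_{in})=\mathcal B$. On $\Gamma$ the speed is a constant $q_0\in(0,c(\rho_0))$, and $\mathcal B=q_0^2/2+\mathfrak h(\rho_0)$. This gives the formula for $q_0$. Since $c^2=(\gamma-1)\mathfrak h$, it also gives
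\[
\mathfrak h(\rho_0)<E(p_{in})<\tfrac{\gamma+1}2\,\mathfrak h(\rho_0),
\]
that is, $p_{in}\in(p_1,p_2)$. The downstream limits in (1) follow from \eqref{down}.

By \eqref{down} and the flux identity \eqref{flux},
\[
x(k-g_0)\to\frac m{\ld\cos\theta}=\frac{M_0}{2\pi\rho_0q_0\cos\theta}.
\]
The free boundary is analytic by Lemma \ref{reg}, since $\ld<j_*$. This proves (2). Assertion (3) is Theorem \ref{exist}(4).

Finally, $(q^2-c^2)/c_*^2$ is an increasing function of $j$ which tends to $0$ as $j\uparrow1$, and $c_*\le c(\rho_0)$. As $M_0\uparrow M_{cr}$ we have $m\uparrow m_{cr}$ and $J(m)\to1$. This proves (4). \qed

\end{document}
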